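\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\PP{{\mathbb P}}
\def\P{{\mathcal P}}
\def\T{{\mathcal T}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\C{{\mathcal C}}
\def\B{{\mathcal B}}
\def\EE{{\mathcal E}}
\def\dist{{\rm dist}}
\def\seq{{\rm seq}}
\def\pl{{\rm par}}
\def\mf{{\rm mf}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\err}{err}

\begin{document}

\title[Nonlinear large deviations without exponentials]{Nonlinear large deviations without exponentials: distributed control, Sanov theorems and Gaussian width}
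\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A planner steers $n$ independent stochastic systems towards a joint reward $F$. We prove that the planner's value exceeds the value of distributed control by at most $12$ times a chaining functional of the gradients of $F$. The systems are arbitrary. No convexity, symmetry, ellipticity or smoothness is assumed, and the bound does not depend on the horizon. If $F$ depends on bounded features, the functional is controlled by the Gaussian width of the gradient set. For scalar features it is controlled by the Rademacher width, and this is optimal for every set. When the cost is relative entropy, the result is the mean field approximation of nonlinear large deviations. For symmetric rewards it gives a quantitative non-exponential Sanov theorem, and a necessary and sufficient condition for the mean field limit to hold uniformly over all systems. We also show that the single-path scheme of Backhoff-Veraguas, Lacker and Tangpi can converge at rate $n^{-1/2}$ where the particle approximation does not converge to the mean field value. The main tool is a maximal inequality for sums of supermartingales.
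\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Suppose that $n$ independent stochastic systems are controlled, each at its own cost, and that a reward $F$ depends on all their outcomes. How much is gained by letting the control of one system react to the noise of the others?

If the cost is relative entropy, the optimal value is $\log\E e^F$ and the question belongs to large deviations. For symmetric $F$ the gain is $o(n)$, by Sanov's theorem. Without symmetry, the theory of nonlinear large deviations bounds the gain by the complexity of the set of gradients of $F$; see Chatterjee and Dembo \cite{CD}, Eldan \cite{El}, Austin \cite{Aus} and Augeri \cite{Au1,Au2}. Lacker \cite{La2}, and on Wiener space Backhoff-Veraguas, Lacker and Tangpi \cite{BLT}, found that Sanov's theorem survives when entropy is replaced by a general convex cost. Those results are asymptotic and symmetric. Here we remove the entropy from the non-asymptotic, non-symmetric theory. The resulting inequality holds with one numerical constant for all control systems, and we give three applications of it.

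The first is to distributed control, in which each system sees only itself. Jackson and Lacker \cite{JL} bounded the loss from distributed control for convex costs and additive Brownian noise. They noted that convexity is hard to remove without a smallness condition, and they raised the question of general dynamics. We obtain a bound for arbitrary rewards and arbitrary single-agent dynamics. A special case is a variational formula for subgraph counts in controlled random graphs.

The second is to the convergence problem in mean field control. Qualitative convergence is known in great generality \cite{La1}. Rates for non-convex problems have been obtained for Markovian diffusions \cite{CDJS,DDJ}, and Munoz \cite{Mu} recently proved the optimal rate for Wasserstein-Lipschitz data. For interaction through the reward, we give a rate that depends only on the metric in which the reward is Lipschitz. We also identify exactly the metrics for which such a rate exists.

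The third concerns computation. In \cite{BLT} it was proposed to approximate a mean field control problem by cutting one controlled Brownian path into $n$ pieces, instead of running $n$ particles side by side. The two schemes have the same value for quadratic cost. We show that for other costs the single-path scheme can be far more accurate.

\section{Setting and main results}\label{sec:main}

For a standard Borel space $E$, let $\P(E)$ be the set of probability measures and $B(E)$ the set of bounded Borel functions on $E$. We write $\langle\phi,\mu\rangle=\int\phi\,d\mu$ and $\osc\phi=\sup\phi-\inf\phi$. The letters $C$ and $c$ denote positive numerical constants.

An \emph{agent} is a controlled Markov chain with a finite number $K\ge1$ of moves. It is given by standard Borel state spaces $E^0=\{o\},E^1,\dots,E^K$, a standard Borel action space $A$, and, for $1\le k\le K$,
\begin{itemize}
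\item a Borel transition kernel $p^k(\cdot\,|\,x,a)$ from $E^{k-1}\times A$ to $E^k$;
\item a Borel cost $c^k:E^{k-1}\times A\to[0,\infty]$.
\end{itemize}
The final state, an element of $E=E^K$, is the \emph{outcome}. States may record the whole history, so the Markov property is no restriction.

Fix $n$ agents, not necessarily alike. Let $E_1,\dots,E_n$ be their outcome spaces and $N$ their total number of moves. A \emph{strategy} lives on a probability space with a complete filtration $(\G_t)_{t=0}^N$. In round $t$ the planner makes a $\G_{t-1}$-measurable choice of an unfinished agent $I_t$ and an action. That agent pays its cost and moves. Its new state is $\G_t$-measurable, with conditional law given $\G_{t-1}$ prescribed by its kernel. The other agents do not move. Let $X=(X_1,\dots,X_n)$ be the outcomes and $\Lambda_i$ the total cost of agent $i$. We only consider strategies of finite expected cost, and we assume that each agent has one. For bounded Borel $F$, set
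\[
V(F):=\sup\ \E\Big[F(X)-\sum_{i=1}^n\Lambda_i\Big].
\]
Two schedules deserve names. In $V^\seq$ the agents are completed one after another. In $V^\pl$, defined when the horizons are equal, they move in cyclic order, and the $n$ actions of each cycle are chosen at its start.

Taking agent $i$ alone, define the conjugate pair
\[
\alpha_i(\mu):=\inf\{\E\Lambda_i: X_i\sim\mu\},\qquad
\rho_i(\phi):=\sup_{\mu\in\P(E_i)}\big(\langle\phi,\mu\rangle-\alpha_i(\mu)\big).
\]
The function $\alpha_i$ is convex, because a strategy may begin with a coin toss. For a tuple $\mu=(\mu_1,\dots,\mu_n)$ put $\alpha(\mu)=\sum_i\alpha_i(\mu_i)$. Running the agents independently gives the \emph{distributed value}
\[
V^\dist(F):=\sup_\mu\Big(\int F\,d(\mu_1\otimes\dots\otimes\mu_n)-\alpha(\mu)\Big).
\]
Both $V^\seq$ and $V^\pl$ lie between $V^\dist$ and $V$.

The \emph{entropic case} is the example $K=1$ in which the action is the law of the outcome, and its cost is the relative entropy with respect to a fixed measure $\lambda$. Then $V(F)=V^\seq(F)=\log\int e^F d\lambda^{\otimes n}$, and $V^\dist$ is the naive mean field approximation. With a general convex penalty in place of entropy, $V^\seq$ is the iterated functional of \cite{La2}.

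\subsection{The mean field bound}

Let $\B=\prod_iB(E_i)$. For $\phi\in\B$ and $r=1,2$, set $\|\phi\|_r=(\sum_i(\osc\phi_i)^r)^{1/r}$. A \emph{chain} for a nonempty set $\T\subset\B$ is a finite sequence of maps $\pi_0,\dots,\pi_L:\T\to\B$ such that $\pi_0$ is constant and $\pi_k$ takes at most $2^{2^k}$ values. Define
\begin{equation}\label{eq:Gamma}
\Gamma(\T):=\inf_{\text{chains}}\ \sup_{\phi\in\T}\Big(\sum_{k=1}^L2^{k/2}\|\pi_k\phi-\pi_{k-1}\phi\|_2+\|\phi-\pi_L\phi\|_1\Big).
\end{equation}
This is Talagrand's $\gamma_2$ functional with an $\ell^1$ remainder, as in the theory of Bernoulli processes \cite{Ta}. It does not involve the dynamics or the costs.

Call a function $G:\prod_i\P(E_i)\to\R$ \emph{$\T$-Lipschitz} if, for all $\mu$ and $\nu$,
\[
G(\mu)-G(\nu)\le d_\T(\mu,\nu):=\sup_{\phi\in\T}\sum_{i=1}^n\langle\phi_i,\mu_i-\nu_i\rangle.
\]
Its \emph{mean field value} is $V^\mf(G):=\sup_\mu(G(\mu)-\alpha(\mu))$. We write $\delta_x=(\delta_{x_1},\dots,\delta_{x_n})$, and $\E^*$ for outer expectation.

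\begin{theorem}\label{th:main}
Let $\T\subset\B$ be convex with $\Gamma(\T)<\infty$. Let $G$ be $\T$-Lipschitz, and assume that $F(x):=G(\delta_x)$ is Borel. Then, for any agents,
\begin{equation}\label{eq:main}
V^\mf(G)-12\,\Gamma(\T)\le V^\dist(F)\le V(F)\le V^\mf(G)+12\,\Gamma(\T).
\end{equation}
Moreover, every strategy with expected payoff at least $V^\dist(F)-\epsilon$ satisfies
\begin{equation}\label{eq:opt}
\E^*\inf_\mu\Big\{d_\T(\delta_X,\mu)+\big[V^\mf(G)-G(\mu)+\alpha(\mu)\big]\Big\}\le36\,\Gamma(\T)+\epsilon.
\end{equation}
\end{theorem}

The proof is in Section \ref{sec:proof}. For symmetric $\T$ both terms in \eqref{eq:opt} are nonnegative. The inequality then says that the outcome of any good strategy is close to a near-optimizer of the mean field problem.

The bound does not depend on the number of moves. It therefore passes to any continuous-time model whose value is approached by controls that are constant on a time grid. We carry this out on Wiener space in Section \ref{sec:wiener-results}.

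Every reward has a natural choice of $\T$. Let $\nabla_iF(z)\in B(E_i)$ be the function obtained from $F$ by freezing all coordinates except the $i$-th at $z$. Let $\nabla F\subset\B$ be the set of all tuples $(\nabla_1F(z),\dots,\nabla_nF(z))$.

\begin{corollary}\label{co:any}
For any agents and any bounded Borel $F$,
\[
0\le V(F)-V^\dist(F)\le12\,\Gamma(\conv\nabla F).
\]
\end{corollary}

\subsection{Nonlinear large deviations}

For a bounded subset $T$ of a Euclidean space, the Gaussian and Rademacher widths are
\[
w(T):=\E\sup_{v\in T}\langle v,Z\rangle,\qquad b(T):=\E\sup_{v\in T}\langle v,\varepsilon\rangle,
\]
where $Z$ is standard Gaussian and $\varepsilon$ is a vector of independent uniform signs.

Let $\xi_i$ be a Borel map from $E_i$ to the Euclidean unit ball of $\R^D$. Write $\mathcal I_i(y)=\inf\{\alpha_i(\mu):\int\xi_i\,d\mu=y\}$ for the least cost of giving this feature the mean $y$.

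\begin{corollary}\label{co:width}
Let $f$ be a function on the product of $n$ unit balls, and let $T\subset(\R^D)^n$ be a bounded set such that $f(y)-f(y')\le\sup_{v\in T}\langle v,y-y'\rangle$ for all $y,y'$. If $f$ is $C^1$, one may take $T$ to be the range of its gradient. Put $F(x)=f(\xi_1(x_1),\dots,\xi_n(x_n))$. Then, for any agents,
\[
\Big|V(F)-\sup_y\Big(f(y)-\sum_{i=1}^n\mathcal I_i(y_i)\Big)\Big|+V(F)-V^\dist(F)\le C\,w(T).
\]
If $D=1$, the same holds with $b(T)$ in place of $w(T)$.
\end{corollary}

Gaussian width was introduced in this context by Eldan \cite{El}. In the entropic case on the discrete cube, the bound by $b(T)$ is the theorem of Augeri \cite{Au2}. Thus that theorem holds for every control system. The order $b(T)$ cannot be improved for any $T$; see Proposition \ref{pr:sharp}.

\begin{example}[Controlled random graphs]
Attach an agent with outcome in $[0,1]$ to each edge of the complete graph on $m$ vertices. The planner may work on the edges in any order and may return to them. For a fixed graph $H$ with $e(H)$ edges, let $f$ be $m^2$ times the homomorphism density of $H$ in the resulting weighted graph. The counting lemma \cite[Section 10.5]{Lo} gives
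\[
|f(y)-f(y')|\le e(H)\max_{A_1,A_2\subset[m]}\Big|\sum_{(j,k)\in A_1\times A_2}(y_{jk}-y'_{jk})\Big|.
\]
So we may take for $T$ a set of at most $2\cdot4^m$ vectors with entries bounded by $2e(H)$, and $b(T)\le Ce(H)m^{3/2}$. Hence, for arbitrary dynamics and costs,
\[
\frac{V(f)}{m^2}=\frac1{m^2}\sup_y\Big(f(y)-\sum_{j<k}\mathcal I_{jk}(y_{jk})\Big)+O\big(e(H)\,m^{-1/2}\big).
\]
In the entropic case this is the variational formula for exponential random graphs \cite{CV,CDi}.
\end{example}

\subsection{Sanov-type theorems}

Now let the agents be copies of one agent, with outcome space $E$ and cost $\alpha:\P(E)\to[0,\infty]$. Let $\F\subset B(E)$ be a convex, symmetric class of functions bounded by $1$. Consider $\Phi:\P(E)\to\R$ such that
\begin{equation}\label{eq:Flip}
|\Phi(\mu)-\Phi(\nu)|\le\sup_{\phi\in\F}\langle\phi,\mu-\nu\rangle,
\end{equation}
and such that $\Phi(L_n)$ is Borel, where $L_n=\frac1n\sum_i\delta_{x_i}$. Set
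\[
v_n:=\frac1nV\big(n\Phi(L_n)\big),\qquad v_\infty:=\sup_{\mu\in\P(E)}\big(\Phi(\mu)-\alpha(\mu)\big),
\]
and define $v_n^\dist$, $v_n^\seq$, $v_n^\pl$ in the same way. Let $\err_n(\F)$ be the supremum of $|v_n^\pl-v_\infty|$ over all agents and all such $\Phi$.

Let $e_k$ be the infimum of the radii for which $\F$ can be covered by $2^{2^k}$ balls of the uniform norm (by one ball, if $k=0$). Put
\[
\mathfrak r_n(\F):=\inf_{L\ge0}\Big(\frac1{\sqrt n}\sum_{k=0}^{L-1}2^{k/2}e_k+e_L\Big).
\]

\begin{theorem}\label{th:sanov}
\begin{enumerate}[(i)]
\item Each of $v_n^\dist$, $v_n^\seq$, $v_n^\pl$ and $v_n$ is within $C\,\mathfrak r_n(\F)$ of $v_\infty$.
\item $\err_n(\F)\to0$ if and only if $\F$ is totally bounded in the uniform norm. Otherwise $\inf_n\err_n(\F)>0$.
\item If $E$ is the unit ball of any $D$-dimensional normed space and $\F$ is the dual unit ball, then
\[
c\min\big(1,\sqrt{D/n}\big)\le\err_n(\F)\le C\min\big(1,\sqrt{D/n}\big).
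\]
\end{enumerate}
\end{theorem}

Part (i) and the upper bounds are proved in Section \ref{sec:proof}, and the lower bounds in Section \ref{sec:lower}. Part (ii) shows that the uniform norm in \eqref{eq:Gamma} is needed. For example, there is no model-free rate for the Kolmogorov distance on $[0,1]$, although independent samples converge in that distance at rate $n^{-1/2}$. For Lipschitz functions on $[0,1]^d$ with $d\ge3$ one has $e_k=O(2^{-k/d})$, so (i) gives $n^{-1/d}$, the exponent of \cite{DDJ,Mu}.

\begin{remark}\label{rem:qual}
Part (i) implies the qualitative theorem. Let $E$ be Polish, let $\alpha$ have tight sublevel sets, and let $\Phi$ be bounded and weakly continuous. Give $E$ a compatible totally bounded metric, and let $\F$ consist of the $1$-Lipschitz functions bounded by $1$. This class is totally bounded, and the right side of \eqref{eq:Flip} metrizes weak convergence. The smallest $k$-Lipschitz majorants $\Phi_k$ of $\Phi$ decrease to $\Phi$, uniformly on compact sets by Dini's theorem. Applying (i) with all costs divided by $k$ gives $\limsup_nv_n\le\sup(\Phi_k-\alpha)$. By tightness, the right side tends to $v_\infty$ as $k\to\infty$. The law of large numbers gives $\liminf_nv_n^\dist\ge v_\infty$.
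\end{remark}

\subsection{Approximation schemes on Wiener space}\label{sec:wiener-results}

Let $P$ be Wiener measure on $\C=C([0,1];\R^d)$. Let $g:[0,1]\times\R^d\to[0,\infty]$ satisfy condition (TI) of \cite{BLT}. This holds, for instance, if $g$ is finite, continuous, convex in $q$, and superlinear in $q$ uniformly in $t$. For $Q\ll P$ with Girsanov drift $q^Q$, put
\[
\alpha^g(Q)=\E^Q\int_0^1g(t,q^Q(t))\,dt,
\]
and put $\alpha^g(Q)=\infty$ otherwise. This functional is convex and has tight sublevel sets \cite[Lemma 4.3]{BLT}.

With independent Brownian motions $W_i$ and bounded drifts $q_i$, consider
\[
\sup_q\ \E\Big[F(X_1,\dots,X_n)-\sum_{i=1}^n\int_0^1g(t,q_i(t))\,dt\Big],\qquad X_i=W_i+\int_0^\cdot q_i(t)\,dt.
\]
We call this value $V^\pl(F)$ if $q_i(t)$ may depend on all the $W_j$ up to time $t$. This is the particle approximation. We call it $V^\seq(F)$ if $q_i(t)$ may depend on the whole of $W_1,\dots,W_{i-1}$, and on $W_i$ up to time $t$. By \cite[Proposition 4.1]{BLT}, this is the problem obtained by cutting a single path into $n$ rescaled pieces.

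\begin{corollary}\label{co:wiener}
The inequalities \eqref{eq:main}, Corollaries \ref{co:any} and \ref{co:width}, and Theorem \ref{th:sanov}(i) hold on Wiener space, with $\alpha_i=\alpha^g$ and with $V$ equal to either $V^\pl$ or $V^\seq$.
\end{corollary}

Together with Remark \ref{rem:qual}, this contains the Sanov-type theorem of \cite{BLT}. The next result separates the two schemes.

\begin{theorem}\label{th:schemes}
Let $\Phi(\mu)=f(\int\xi\,d\mu)$, where $\xi$ is a Borel map into the unit ball of $\ell^2$ and $f:\ell^2\to\R$ is $1$-Lipschitz.
\begin{enumerate}[(i)]
\item For every agent, and on Wiener space for every $g$, we have $|v_n^\seq-v_\infty|\le n^{-1/2}$.
\item On Wiener space with $d=1$ and $g(t,q)=|q|^{3/2}$, there are $\xi$ and $f$ such that $v_\infty<0.93$, while $v_n^\pl=1$ for every $n$.
\end{enumerate}
\end{theorem}

The map $\xi$ in (ii) is not continuous, so there is no conflict with \cite{La1}. For Euclidean features of dimension $D$, Theorem \ref{th:sanov}(iii) shows that the worst-case error of the particle scheme is of order $\min(1,\sqrt{D/n})$. By (i), the sequential scheme has no such dependence on $D$.

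Our results have two limitations. The agents interact only through the reward, so coupled dynamics and common noise are not covered, whereas \cite{La1,Mu} allow coupling beyond the reward or control-dependent interaction terms. Also, the bounds are optimal over all systems, but not for each one. Under further structure, \cite{JL,Mu} obtain smaller errors.

\subsection{Outline}
Section \ref{sec:max} proves the maximal inequality on which the upper bounds rest. Section \ref{sec:proof} derives Theorem \ref{th:main} and its corollaries. Section \ref{sec:lower} contains the lower bounds, and Section \ref{sec:wiener} treats Wiener space and the two schemes.

\section{A maximal inequality for supermartingales}\label{sec:max}

In this section $(\G_t)_{t=0}^N$ is any filtration, and $I_t\in\{1,\dots,n\}$ is $\G_{t-1}$-measurable.

\begin{theorem}\label{th:max}
For each $i$ and each $\phi\in B(E_i)$, let $S_i^\phi$ be a supermartingale with $S_i^\phi(0)=0$. Assume that, for all $i,t,\phi,\psi$, almost surely,
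\begin{enumerate}[(a)]
\item $S_i^\phi(t)=S_i^\phi(t-1)$ on the event $\{I_t\ne i\}$;
\item $|S_i^\phi(t)-S_i^\psi(t)|\le\osc(\phi-\psi)$.
\end{enumerate}
Then, for every countable $\T\subset\B$,
\[
\E\sup_{\phi\in\T}\sum_{i=1}^nS_i^{\phi_i}(N)\le10\,\Gamma(\T).
\]
\end{theorem}

Generic chaining does not apply directly. A difference of supermartingales is not a supermartingale, and the martingale parts of two supermartingales may be much further apart than the processes themselves. We shall pay for this with the compensators, spending a fraction of them at each scale. Negative drift is used in a related way for offset processes in statistics \cite{LRS}.

By the \emph{compensator} of a supermartingale $S$ we mean the predictable nondecreasing process $R$, started at $0$, for which $S+R$ is a martingale.

\begin{lemma}\label{le:two}
Let $S,S'$ be supermartingales started at $0$, with compensators $R,R'$. Suppose that $Y:=S-S'$ satisfies $|Y|\le\delta$. Let $0<a\le a'$ satisfy $1/a-1/a'=2\delta$, and define $\ell$ by $1/\ell=(1/a+1/a')/2$. Then
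\[
\EE:=(1+\ell Y)\exp(aR-a'R')
\]
is a positive supermartingale with $\EE(0)=1$. Moreover, for every $\lambda\ge a'$,
\begin{equation}\label{eq:two}
\lambda Y+aR-a'R'\le\log\EE+(\lambda-a)\delta.
\end{equation}
\end{lemma}

\begin{proof}
We have $1/\ell-\delta=1/a'$ and $1/\ell+\delta=1/a$. Hence $1+\ell Y>0$ and
\begin{equation}\label{eq:ratio}
a\le\frac{\ell}{1+\ell Y}\le a'.
\end{equation}
Fix $t$ and write $x=1+\ell Y(t-1)$. Let $r,r'\ge0$ be the increments of $R,R'$ at time $t$. By \eqref{eq:ratio},
\[
\E[1+\ell Y(t)\,|\,\G_{t-1}]=x-\ell r+\ell r'\le x(1-ar+a'r')\le x\,e^{-ar+a'r'}.
\]
Since $R$ and $R'$ are predictable, $\EE$ is a supermartingale.

Next, $\log(1+\ell Y)\ge\theta Y$, where $\theta=\ell/(1+\ell Y)\in[a,a']$. Therefore
\[
\lambda Y-\log(1+\ell Y)\le(\lambda-\theta)Y\le(\lambda-a)\delta,
\]
which is \eqref{eq:two}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:max}]
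Fix a chain, and let $\gamma$ be the corresponding supremum in \eqref{eq:Gamma}. Let $R_i^\phi$ be the compensator of $S_i^\phi$. Since $I_t$ is predictable, $R_i^\phi$ also stays constant at time $t$ on $\{I_t\neq i\}$.

\emph{Step 1: weights.} For $\phi\in\T$ write $\phi^k=\pi_k\phi$, and for $1\le k\le L$ set
\[
\delta_{k,i}=\osc(\phi_i^k-\phi_i^{k-1}),\qquad\Delta_k=\|\phi^k-\phi^{k-1}\|_2,\qquad\lambda_k=2^{k/2}/\Delta_k,
\]
with $\lambda_k=1$ if $\Delta_k=0$. For $0\le k\le L$ define
\[
r_{k,i}=\Big(1+2\sum_{j=1}^k\lambda_j\delta_{j,i}\Big)^{-1},\qquad
Z_k=\sum_{i=1}^n\Big(S_i^{\phi_i^k}(N)+r_{k,i}R_i^{\phi_i^k}(N)\Big).
\]
As $r_{0,i}=1$ and $\pi_0$ is constant, $Z_0$ does not depend on $\phi$, and $\E Z_0=0$. As the compensators are nonnegative, (b) gives
\begin{equation}\label{eq:end}
\sum_{i=1}^nS_i^{\phi_i}(N)\le Z_L+\|\phi-\phi^L\|_1.
\end{equation}

\emph{Step 2: one link of the chain.} Fix $k\ge1$. For each $i$, apply Lemma \ref{le:two} to $S=S_i^{\phi_i^k}$ and $S'=S_i^{\phi_i^{k-1}}$, with
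\[
\delta=\delta_{k,i},\qquad a=\lambda_kr_{k,i},\qquad a'=\lambda_kr_{k-1,i},\qquad\lambda=\lambda_k.
\]
The weights were chosen so that $1/a-1/a'=2\delta$ and $a'\le\lambda$. We obtain $n$ positive supermartingales. In round $t$ only the one with index $I_t$ changes, and $I_t$ is predictable. Their product is therefore a supermartingale. Its final value $\EE_k$ satisfies $\E\,\EE_k\le1$, and depends on $\phi$ only through $(\phi^0,\dots,\phi^k)$.

Summing \eqref{eq:two} over $i$ and dividing by $\lambda_k$ gives
\[
Z_k-Z_{k-1}\le\frac{\log\EE_k}{\lambda_k}+\sum_{i=1}^n(1-r_{k,i})\delta_{k,i}.
\]
Since $1-r_{k,i}\le2\sum_{j\le k}\lambda_j\delta_{j,i}$, the Cauchy--Schwarz inequality bounds the last sum by
\[
2\sum_{j=1}^k\lambda_j\Delta_j\Delta_k\le2\Delta_k\sum_{j=1}^k2^{j/2}\le7\cdot2^{k/2}\Delta_k.
\]
Let $U$ be the maximum of $(2^{-k}\log\EE_k)^+$ over $1\le k\le L$ and $\phi\in\T$, with $U=0$ if $L=0$. We have shown that
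\begin{equation}\label{eq:link}
Z_k-Z_{k-1}\le(U+7)\,2^{k/2}\Delta_k.
\end{equation}
This also holds when $\Delta_k=0$, because then $Z_k=Z_{k-1}$.

\emph{Step 3: union bound.} There are at most $2^{2^{k+1}}$ tuples $(\phi^0,\dots,\phi^k)$. By Markov's inequality, for $u\ge2$,
\[
\PP(U>u)\le\sum_{k\ge1}(4e^{-u})^{2^k}\le32e^{-2u}.
\]
Hence $\E U\le3$. By \eqref{eq:end} and \eqref{eq:link}, the supremum in the theorem is at most $Z_0+(U+7)\gamma$. Its expectation is therefore at most $10\gamma$.
\end{proof}

\section{Proof of the mean field bound}\label{sec:proof}

We first turn single-agent value functions into supermartingales, as in the dual approach to stochastic control \cite{Ro}. We then use the minimax theorem to pass from a general reward to a supremum of additive ones. In the entropic case this second step is due to Augeri \cite{Au1,Au2}.

\subsection{Additive rewards}

\begin{lemma}\label{le:additive}
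For every strategy and every countable $\T\subset\B$,
\[
\E\sup_{\phi\in\T}\sum_{i=1}^n\big(\phi_i(X_i)-\rho_i(\phi_i)\big)\le\E\sum_{i=1}^n\Lambda_i+10\,\Gamma(\T).
\]
\end{lemma}

\begin{proof}
Fix an agent $i$, dropped from the notation for the moment, and a function $\phi\in B(E)$. Put $u_\phi^K=\phi$ and
\[
u_\phi^{k-1}(x)=\sup_{a\in A}\Big(\int u_\phi^k(y)\,p^k(dy\,|\,x,a)-c^k(x,a)\Big)\in[-\infty,\sup\phi].
\]
These functions are universally measurable, and there are universally measurable $\eta$-optimal choices of $a$ for each $\eta>0$ \cite[Propositions 7.47, 7.48 and 7.50]{BS}. Using these choices at every step shows that $u_\phi^0(o)\le\rho(\phi)$.

Under the given $n$-agent strategy, let $M(t)$ be $u_\phi^k$ evaluated at the state of the agent after round $t$, minus the cost it has paid so far. Here $k$ is the number of moves it has made. The recursion gives
\[
\E[M(t)\,|\,\G_{t-1}]\le M(t-1).
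\]
The process $M$ is bounded above, and $M(N)=\phi(X_i)-\Lambda_i$ is integrable. So $M$ is an integrable supermartingale, and $M(0)=u_\phi^0(o)$ is finite. Set $S_i^\phi=M-M(0)$.

Condition (a) of Theorem \ref{th:max} is clear. The recursion is monotone and commutes with adding constants. Hence, wherever the functions are finite,
\[
\inf(\phi-\psi)\le u_\phi^k-u_\psi^k\le\sup(\phi-\psi).
\]
The costs cancel in $S_i^\phi-S_i^\psi$, so (b) follows. Finally, $S_i^\phi(N)\ge\phi(X_i)-\rho_i(\phi)-\Lambda_i$. Theorem \ref{th:max} now gives the claim.
\end{proof}

\subsection{General rewards}

Let $\gamma>\Gamma(\T)$, and take a chain whose supremum in \eqref{eq:Gamma} is at most $\gamma$. Choose one element of $\T$ for each value of $\pi_L$. This gives a finite set $\T'\subset\T$ such that each element of $\T$ is within $2\gamma$ of $\T'$ for $\|\cdot\|_1$. Consequently,
\begin{equation}\label{eq:net}
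d_\T\le d_{\T'}+2\gamma.
\end{equation}

\begin{proposition}\label{pr:key}
Let $\T$ be convex, and define
\[
\Psi_\T(x):=\inf_\mu\big(d_\T(\delta_x,\mu)+\alpha(\mu)\big).
\]
Then $\E^*\Psi_\T(X)\le\E\sum_i\Lambda_i+12\,\Gamma(\T)$ for every strategy.
\end{proposition}

\begin{proof}
Let $\gamma$ and $\T'$ be as in \eqref{eq:net}. The set $\conv\T'\subset\T$ is compact and finite-dimensional. The set $\{\mu:\alpha(\mu)<\infty\}$ is nonempty and convex. On their product, the function
\[
(\phi,\mu)\mapsto\sum_i\big(\phi_i(x_i)-\langle\phi_i,\mu_i\rangle+\alpha_i(\mu_i)\big)
\]
is continuous and affine in $\phi$, and convex in $\mu$. Fan's minimax theorem \cite{Fan}, which needs no topology on the second set, allows us to exchange the infimum and the maximum. With \eqref{eq:net} this yields
\[
\Psi_\T(x)\le2\gamma+\max_{\phi\in\conv\T'}\sum_i\big(\phi_i(x_i)-\rho_i(\phi_i)\big).
\]
Each $\rho_i$ is $1$-Lipschitz for the uniform norm. The maximum is therefore a supremum over a fixed countable subset of $\T$. Apply Lemma \ref{le:additive} to that subset, and let $\gamma\downarrow\Gamma(\T)$.
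\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Since $\Gamma(\T)<\infty$, the function $d_\T$ is bounded, and hence so is $G$. For every $x$ and $\mu$,
\[
F(x)\le G(\mu)+d_\T(\delta_x,\mu)\le V^\mf(G)+\alpha(\mu)+d_\T(\delta_x,\mu).
\]
Thus $F\le V^\mf(G)+\Psi_\T$, and Proposition \ref{pr:key} gives the last inequality in \eqref{eq:main}.

For the first inequality, fix $\mu$ and let the $X_i\sim\mu_i$ be independent. Take $I_t=t$ and
\[
S_i^\phi(t)=1_{\{t\ge i\}}\big(\langle\phi,\mu_i\rangle-\phi(X_i)\big).
\]
These martingales satisfy (a) and (b). By \eqref{eq:net} and Theorem \ref{th:max},
\[
G(\mu)-\E F(X)\le2\gamma+\E\,d_{\T'}(\mu,\delta_X)\le12\gamma.
\]
Subtract $\alpha(\mu)$, optimize over $\mu$, and let $\gamma\downarrow\Gamma(\T)$.

Finally, let $\Xi(X)$ be the infimum in \eqref{eq:opt}. Adding $F(x)\le G(\mu)+d_\T(\delta_x,\mu)$ to the expression in braces shows that $F+\Xi\le V^\mf(G)+\Psi_{2\T}$. Proposition \ref{pr:key}, applied to $2\T$, gives
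\[
\E^*\Xi(X)\le V^\mf(G)+24\,\Gamma(\T)-\E\Big[F(X)-\sum_i\Lambda_i\Big].
\]
The last expectation is at least $V^\mf(G)-12\,\Gamma(\T)-\epsilon$, by hypothesis and \eqref{eq:main}.
\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{co:any}]
Let $G(\mu)=\int F\,d(\mu_1\otimes\dots\otimes\mu_n)$, so that $V^\mf(G)=V^\dist(F)$. Put $\mu^s=s\mu+(1-s)\nu$. Since $G$ is affine in each coordinate,
\[
\frac{d}{ds}G(\mu^s)=\int\sum_i\langle\nabla_iF(z),\mu_i-\nu_i\rangle\,(\mu_1^s\otimes\dots\otimes\mu_n^s)(dz)\le d_{\nabla F}(\mu,\nu).
\]
Thus $G$ is $(\conv\nabla F)$-Lipschitz, and \eqref{eq:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:width}]
Widths are unchanged by taking convex hulls, so assume that $T$ is convex. For $v\in(\R^D)^n$ let $\phi^v_i=\langle v_i,\xi_i\rangle$, and let $\T=\{\phi^v:v\in T\}$. The function $G(\mu)=f(\int\xi_1d\mu_1,\dots,\int\xi_nd\mu_n)$ is $\T$-Lipschitz, and $V^\mf(G)=\sup_y(f(y)-\sum_i\mathcal I_i(y_i))$. It remains to bound $\Gamma(\T)$.

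Note that $\osc\phi_i^v\le2|v_i|$. Talagrand's majorizing measure theorem \cite{Ta} provides sets $T_k$ with $|T_0|=1$, $|T_k|\le2^{2^k}$ and
\[
\sup_{v\in T}\sum_{k\ge0}2^{k/2}\,\mathrm{dist}(v,T_k)\le C\,w(T).
\]
Use nearest points of $T_0,\dots,T_L$ as a chain. The sum in \eqref{eq:Gamma} is at most $Cw(T)$, and the remainder is at most $C\sqrt n\,2^{-L/2}w(T)$. Letting $L\to\infty$ gives $\Gamma(\T)\le Cw(T)$.

If $D=1$, the theorem of Bednorz and Lata{\l}a \cite{BL} gives $T\subset T_1+T_2$, with $w(T_1)\le Cb(T)$ and $\sup_{v\in T_2}\sum_i|v_i|\le Cb(T)$. Decompose each $v\in T$ accordingly. Use the chain above for the first component, and leave the second in the remainder. This gives $\Gamma(\T)\le Cb(T)$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{th:sanov}]
Let $\T=\{(\phi,\dots,\phi):\phi\in\F\}$ and $G(\mu)=n\Phi(\frac1n\sum_i\mu_i)$. Then $G$ is $\T$-Lipschitz, and $V^\mf(G)=nv_\infty$ because $\alpha$ is convex. The centres of nearly optimal coverings of $\F$ form a chain. Hence, for every $L$,
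\[
\Gamma(\T)\le2\sqrt n\sum_{k=1}^L2^{k/2}(e_k+e_{k-1})+2ne_L.
\]
As $e_k$ is nonincreasing, $\Gamma(\T)\le Cn\,\mathfrak r_n(\F)$. This proves (i).

If $\F$ is totally bounded, then $e_L\to0$, and so $\mathfrak r_n(\F)\to0$. In (iii), the volume bound for covering numbers gives $e_k\le\min(1,3\cdot2^{-2^k/D})$ for $k\ge1$, and $e_0\le1$. Thus $\sum_k2^{k/2}e_k\le C\sqrt D$, and $\mathfrak r_n(\F)\le C\min(1,\sqrt{D/n})$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{Scalar features}

\begin{proposition}\label{pr:sharp}
Let $T\subset\R^n$ be bounded. In the setting of Corollary \ref{co:width} with $D=1$:
\begin{enumerate}[(i)]
\item There are $n$ agents and an admissible $f$ for which $V(F)-\sup_y(f(y)-\sum_i\mathcal I_i(y_i))=b(T)$.
\item Let $T$ be symmetric and $\widehat T=\{(v,-v):v\in T\}$. There are $2n$ agents and an $f$ admissible for $\widehat T$ for which $V(F)-V^\dist(F)\ge b(T)\ge b(\widehat T)/2$.
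\end{enumerate}
\end{proposition}

\begin{proof}
Let $h(y)=\sup_{v\in T}\langle v,y\rangle$. For (i), let the outcomes be uncontrolled uniform signs at no cost, and take $f=h$.

For (ii), add $n$ agents who choose their outcomes $y'_i\in[-1,1]$ at no cost, and take $f(y,y')=-h(y-y')$. The planner copies the signs and obtains $0$. The function $y'\mapsto\E h(\varepsilon-y')$ is convex and even, so it is at least $b(T)$ everywhere. Hence $V^\dist(F)\le-b(T)$.
\end{proof}

\subsection{Random menus}

The next construction adapts the counterexamples to uniform convergence in stochastic convex optimization of Shalev-Shwartz, Shamir, Srebro and Sridharan \cite{SSSS} and Feldman \cite{Fe}.

\begin{lemma}\label{le:menu}
Let $M\ge2$ and $\theta>0$. Suppose that $z_0,\dots,z_M\in E$ and $\psi_1,\dots,\psi_M\in\F$ satisfy
\[
\psi_j(z_j)-\psi_j(z_0)=\theta,\qquad\psi_j(z_k)-\psi_j(z_0)\le\theta/2\quad(k\ne j).
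\]
Then $\err_n(\F)\ge c\,\theta\min(1,\sqrt{(\log M)/n})$.
\end{lemma}

\begin{proof}
The agent first draws a uniformly random subset $J\subset\{1,\dots,M\}$, at no cost. It then chooses its outcome. The outcome $z_0$ is free, $z_k$ costs $\theta/2$ if $k\in J$, and any other choice costs $\infty$. Let
\[
\Phi(\mu)=\max_j\big(\langle\psi_j,\mu\rangle-\psi_j(z_0)\big).
\]
For fixed $j$, the best net gain given $J$ is $\frac\theta21_{\{j\in J\}}$. Therefore $v_\infty=\theta/4$.

In the parallel scheme the planner sees all the menus $J_1,\dots,J_n$ before choosing $j$. Thus
\[
v_n^\pl\ge\frac{\theta}{2n}\,\E\max_j\sum_i1_{\{j\in J_i\}}=\frac\theta4+\frac\theta{4n}\,\E\max_j\sum_i\varepsilon_{ij},
\]
where the $\varepsilon_{ij}$ are independent uniform signs. By Sudakov's minoration for Bernoulli processes \cite{Ta}, the last expectation is at least $c\min(n,\sqrt{n\log M})$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{th:sanov}]
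(ii) Suppose that $\F$ is not totally bounded. For some $s>0$ it contains infinitely many functions at mutual uniform distance greater than $4s$. Put $\eta=s/8$. We construct $\phi_j\in\F$ and $x_j\in E$ with
\[
\phi_j(x_j)>2s,\qquad|\phi_j(x_k)|\le\eta\quad(k<j).
\]
Given $x_1,\dots,x_{j-1}$, the pigeonhole principle provides two of the separated functions that differ by at most $2\eta$ at these points. Half their difference, with a suitable sign, serves as $\phi_j$ for some point $x_j$.

By Ramsey's theorem we may pass to a subsequence along which all the numbers $\phi_j(x_k)$, $k>j$, lie in one interval of length $\eta$. For $j\ge0$ set
\[
\psi_j=\tfrac12(\phi_{2j+1}-\phi_{2j+2})\in\F,\qquad z_j=x_{2j+1}.
\]
Then $\psi_j(z_j)\ge s-\eta/2$, and $|\psi_j(z_k)|\le\eta$ for $k\ne j$. Hence, for $j\ge1$,
\[
\psi_j(z_j)-\psi_j(z_0)\ge s/2,\qquad\psi_j(z_k)-\psi_j(z_0)\le s/4\quad(k\ne j).
\]
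After multiplying each $\psi_j$ by a factor in $(0,1]$, Lemma \ref{le:menu} applies with $\theta=s/2$ and any $M$. So $\err_n(\F)\ge cs$ for all $n$.

(iii) By Milman's quotient of subspace theorem \cite{Mi}, there are a subspace $Y$ of the normed space, an integer $k\ge D/2$, and a linear map $\Pi:Y\to\R^k$ such that
\[
\theta B_2^k\subset\Pi(E\cap Y)\subset B_2^k.
\]
Here $B_2^k$ is the Euclidean unit ball and $\theta>0$ is a numerical constant. Take a maximal family of unit vectors $u_1,\dots,u_M\in\R^k$ with pairwise inner products at most $1/2$. The caps $\{u:\langle u,u_j\rangle\ge1/2\}$ cover the sphere, and each has measure at most $e^{-k/8}$. Hence $M\ge\max(2,e^{k/8})$.

Let $z_0=0$, and choose $z_j\in E\cap Y$ with $\Pi z_j=\theta u_j$. Let $\psi_j$ be a Hahn--Banach extension of $\langle u_j,\Pi\,\cdot\rangle$, of norm at most $1$. Lemma \ref{le:menu} gives the lower bound.
\end{proof}

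\section{Wiener space and the two schemes}\label{sec:wiener}

\begin{proof}[Proof of Corollary \ref{co:wiener}]
It suffices to prove \eqref{eq:main}, since the other statements were deduced from it. The first inequality in \eqref{eq:main} used no dynamics.

We use two facts from \cite[Theorem 3.1 and the proof of Lemma 3.2]{BLT}, valid for any cost satisfying (TI) and any bounded Borel reward. First, the value over bounded drifts equals $\sup_{Q\ll P}(\E^Q[F]-\alpha^g(Q))$. Second, this supremum may be restricted to those $Q$ whose drift is bounded, constant on the intervals of a deterministic grid, and a function of the path observed so far. We apply these facts to $\sum_ig(t,q_i)$ on $\R^{nd}$ for $V^\pl$, and to the rescaled cost on the concatenated path for $V^\seq$. Taking $Q$ to be a product law shows that both values are at least $V^\dist$.

For the upper bound, fix one such piecewise constant drift, bounded by $r$. Refine the grid so that all $n$ paths use the same times $0=t_0<\dots<t_K=1$. Define an agent whose state after $k$ moves is a path on $[0,t_k]$, and whose actions are the vectors $a$ with $|a|\le r$. Move $k$ appends a Brownian path with drift $a$, at cost $\int_{t_{k-1}}^{t_k}g(t,a)\,dt$. The given drift is a strategy for $n$ copies of this agent. By Theorem \ref{th:main}, its payoff is at most
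\[
\sup_\mu\Big(G(\mu)-\sum_i\widetilde\alpha(\mu_i)\Big)+12\,\Gamma(\T),
\]
where $\widetilde\alpha$ is the cost functional of the discrete agent.

It remains to check that $\widetilde\alpha\ge\alpha^g$. A strategy for one agent produces $X=W+\int_0^\cdot q\,dt$, where $W$ is a Brownian motion in some filtration to which the bounded process $q$ is adapted. Let $\widehat q$ be the optional projection of $q$ on the filtration of $X$. Then $X-\int_0^\cdot\widehat q\,dt$ is a Brownian motion, so the law $Q$ of $X$ satisfies $Q\ll P$ and has drift $\widehat q$. Jensen's inequality gives $\alpha^g(Q)\le\E\int_0^1g(t,q(t))\,dt$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:schemes}]
(i) Independent copies give $v_n^\seq\ge v_\infty-n^{-1/2}$. For the upper bound, the discretization just described reduces the Wiener case to that of an agent. Let $\mathcal K\subset\ell^2\times\R$ be the closure of the convex set
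\[
\Big\{\Big(\int\xi\,d\mu,\ \beta\Big):\beta\ge\alpha(\mu)\Big\}.
\]
By continuity, $f(y)-\beta\le v_\infty$ on $\mathcal K$.

Fix a sequential strategy, and let $\mathcal H_i$ be the $\sigma$-field at the time agent $i$ starts. Conditioning on an event of $\mathcal H_i$ of positive probability gives a strategy for one agent. So the mean of $(\xi(X_i),\Lambda_i)$ on any such event lies in $\mathcal K$. As $\mathcal K$ is a countable intersection of closed half-spaces, it follows that
\[
(y_i,\beta_i):=\E[(\xi(X_i),\Lambda_i)\,|\,\mathcal H_i]\in\mathcal K\quad\text{a.s.}
\]
The average of these pairs also lies in $\mathcal K$. Therefore the expected payoff per agent is at most
\[
v_\infty+\E\Big|\frac1n\sum_i\big(\xi(X_i)-y_i\big)\Big|\le v_\infty+n^{-1/2},
\]
because the summands are orthogonal and have second moment at most $1$.

(ii) Let $\sigma_1,\sigma_2,\dots$ be the Rademacher functions on $[0,1/2]$, and let $\zeta_j(\omega)=\int_0^{1/2}\sigma_j\,d\omega$. Under $P$ the $\zeta_j$ are independent $N(0,1/2)$ variables. Let
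\[
A_j=[1-2^{-j},1-2^{-j-1}],\qquad h_j=|A_j|=2^{-j-1}.
\]
Let $J(\omega)$ be the largest $j\ge1$ for which the increment of $\omega$ over $A_j$ exceeds $j\sqrt{h_j}$. Let $\xi(\omega)$ be the $J$-th basis vector of $\ell^2$ if $J$ exists and $\zeta_J(\omega)>0$, and let $\xi(\omega)=0$ otherwise. Take $f(y)=\sup_jy_j$.

Let $Q\ll P$. Under $Q$, the variable $\zeta_j$ differs from an $N(0,1/2)$ variable by at most $\int_0^1|q^Q|\,dt$. By the inequalities of Markov and Jensen,
\[
\Phi(Q)\le\sup_jQ(\zeta_j>0)\le\PP\big(N(0,\tfrac12)>-1\big)+Q\Big(\int_0^1|q^Q|\,dt>1\Big)\le0.922+\alpha^g(Q).
\]
Thus $v_\infty<0.93$.

Clearly $v_n^\pl\le1$. For the converse, fix $j_0<j_1$ and use no drift until time $1/2$. Let $j$ be the first index in $[j_0,j_1]$ such that $\zeta_j(X_i)>0$ for all $i$. It exists with probability $1-(1-2^{-n})^{j_1-j_0+1}$. If it exists, give every particle the drift $2j/\sqrt{h_j}$ on $A_j$, and no drift elsewhere.

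The cost per particle is $(2j)^{3/2}h_j^{1/4}$. Given $j$, each particle has $J=j$ with probability at least $1-\sum_{k\ge j}\PP(N(0,1)\ge k)$. Let $j_1\to\infty$ and then $j_0\to\infty$. The cost tends to $0$ and the expected reward tends to $1$, so $v_n^\pl=1$.
\end{proof}

\end{document}
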